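\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{dfn}{Definition}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ex}[dfn]{Example}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\Rem}{\noindent {\it Remark. }}
\newcommand{\com}{\circ}
\newcommand{\src}{\mathord{\mathrm{s}}}
\newcommand{\trg}{\mathord{\mathrm{t}}}
\newcommand{\id}{\mathord{\mathrm{id}}}
\newcommand{\Ker}{\mathord{\mathrm{Ker}}}
\newcommand{\Hom}{\mathord{\mathrm{Hom}}}
\newcommand{\Sym}{\mathord{\mathrm{Sym}}}
\newcommand{\U}{\mathord{\mathrm{U}}}
\newcommand{\SU}{\mathord{\mathrm{SU}}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Compact presentations of Lie groupoids]%
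      {Compact presentations of Lie groupoids
       and the homotopy type of the classifying space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper Lie groupoid with compact connected orbit space is
Morita equivalent to a compact Lie groupoid if and only if its classifying
space is the base of a fibration with non-empty finitely dominated fiber and
finite-dimensional total space. For regular groupoids we give an equivalent
cohomological condition. The underlying construction does not need
properness, and it also characterizes the holonomy groups of Lie foliations of
closed manifolds. We find a compactly generated dense subgroup of a Lie group
which is not such a holonomy group, so Haefliger's realization question has a
negative answer even for Riemannian foliations.
\end{abstract}

\maketitle

A Lie groupoid which represents a singular space matters only up to Morita
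equivalence, and one would like to choose a compact representative when the
singular space is compact. The best case is that of a global quotient, the
translation groupoid of an action of a compact Lie group. Pardon \cite{Pardon}
proved that all compact orbifolds, effective or not, are global quotients.
With isotropy groups of positive dimension this fails. Jelenc and Mr\v{c}un
\cite{JelencMrcun} used homotopy groups with a basegroup to obtain a monodromy
obstruction, and with it many proper regular Lie groupoids which are not global
quotients (see also \cite{Mrcun}). Their examples are bundles of compact Lie
groups, so over a closed base they are still {\em compact} Lie groupoids,
\textit{i.e.}\ their manifolds of arrows are compact. Compactness is also the
hypothesis in theorems such as the rigidity of Lie groupoids
\cite{CrainicMestreStruchiner}. It is not Morita invariant, and in this paper we
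determine which Morita classes contain a compact Lie groupoid.

Our main result is that the answer depends only on the ordinary homotopy type
of the classifying space. A proper Lie groupoid $\GG$ with compact connected
orbit space is Morita equivalent to a compact Lie groupoid if and only if
there is a homotopy fibration
$$ F\to Y\to B\GG $$
with $F$ non-empty and finitely dominated and with $Y$ a finite-dimensional
complex (Theorem \ref{main}). No regularity is assumed, and the condition
mentions neither the smooth structure nor the isotropy groups. The closest
earlier result that we know is the closed fiber smoothing theorem of Casson and
Gottlieb \cite{CassonGottlieb}, which replaces a fibration over a finite
complex, after a stabilization, by a bundle of compact manifolds. Our proof has
two parts. First, if the objects of a Lie groupoid can be moved into a compact
set by a continuous choice of arrows, then the groupoid is Morita equivalent to
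one over a closed manifold (Theorem \ref{compression}). Secondly, the fibration
gives such a choice of arrows, because Quillen's theory \cite{Quillen} forces
every isotropy group to act freely on $F$ up to homotopy.

In the last section we compute. The homotopy groups of \cite{JelencMrcun} with
a toral basegroup give an obstruction in degree two. For a proper regular Lie
groupoid with compact connected orbit space we obtain a complete cohomological
answer: it is Morita equivalent to a compact one exactly when its rational
Dixmier--Douady class becomes a cup product of classes of degrees one and two
after an enlargement of the local coefficients (Theorem \ref{regular}). For circle
gerbes over a simply connected base, obstructions of this kind go back to
Murray and Stevenson \cite{MurrayStevenson}, who used results of Gottlieb (see
\cite{Gottlieb}). For non-regular groupoids we do not reduce the condition of
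Theorem \ref{main} to cohomology.

For \'{e}tale groupoids, the search for a presentation over a closed manifold
is the subject of Haefliger's realization problem. The holonomy pseudogroup of
a foliation of a closed manifold is compactly generated, and Haefliger asked
about the converse, a basic case being that of dense subgroups of Lie groups
(see \cite{Ghys,Haefliger2002}). Meigniez \cite{Meigniez} found a
counterexample in codimension one, which is based on the dynamics of the Reeb
component and is not Riemannian. We characterize the holonomy groups of Lie
foliations of closed manifolds in terms of finite complexes (Theorem
\ref{lie}), and we give a counterexample which is a dense subgroup of
$\RR^3\times\SU(2)\times\SU(2)$ (Theorem \ref{haefliger}). We are not aware of
an earlier Riemannian counterexample.

\section{Closed presentations of Lie groupoids}

\subsection{Spaces over a Lie groupoid}
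Manifolds, including manifolds of arrows, are Hausdorff, second countable and
without boundary. We refer to \cite{MoerdijkMrcun} for principal bundles and
Morita equivalence, and write $|\GG|$ for the orbit space of a Lie groupoid
$\GG$.

A {\em space over} $\GG$ is a topological space $X$ with a principal
$\GG$-bundle $P_X\to X$, on which $\GG$ acts from the right along a map
$\epsilon:P_X\to\GG_0$. It is {\em full} if $\epsilon$ is surjective. A
{\em map over} $\GG$ is a continuous map $X\to X'$ together with an equivariant
map $P_X\to P_{X'}$ which covers it. Such maps commute with the projections to
$|\GG|$. A product $X\times T$ carries the bundle $P_X\times T$, and for $T=I$
this defines homotopies over $\GG$.

A {\em chart} is a manifold $U$ with a smooth principal $\GG$-bundle for which
$\epsilon$ is a submersion. An example is $\GG_0$ with the unit bundle $\GG_1$.
If $U$ is a full chart, then $P_U$ is a Morita equivalence between $\GG$ and
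the groupoid $(P_U\times_{\GG_0}P_U)/\GG$ over $U$, and every Morita
equivalence has this form. We call a compact full chart a {\em closed
presentation} of $\GG$. Since properness is Morita invariant, a proper Lie
groupoid has a closed presentation if and only if it is Morita equivalent to a
compact Lie groupoid.

The pull-back of a chart along a submersion is a chart. Taking a tubular
neighbourhood, we see that every chart is a retract over $\GG$ of a {\em
Euclidean} chart, \textit{i.e.}\ one which is an open subset of some $\RR^a$.
For charts $U$ and $V$ we have the chart
$$ U\times_\GG V=(P_U\times_{\GG_0}P_V)/\GG\;, $$
whose projections to $U$ and $V$ are submersions. It is the product in the
category of spaces over $\GG$. In particular, maps $U\to V$ over $\GG$ are the
same as sections of $U\times_\GG V\to U$. Continuous sections of a submersion
can be approximated by smooth ones, so a map between charts over $\GG$ can be
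approximated by smooth maps over $\GG$.

\begin{lem}\label{embed}
Let $U\subset\RR^a$ and $V\subset\RR^b$ be Euclidean charts and $f:U\to V$ a
smooth map over $\GG$. For all large $m$ there are a smooth map
$\iota:U\to\RR^{m-b}$ and a smooth open embedding
$$ \tilde f:U\times\RR^{m-a}\to V\times\RR^{m-b} $$
over $\GG$ which restricts to $(f,\iota)$ on $U\times\{0\}$. If the image of
$f$ is relatively compact, then $\tilde f$ can be chosen with relatively
compact image.
\end{lem}

\begin{proof}
Take $m>2a+b$, put $W=V\times\RR^{m-b}$ and let $\iota$ be an embedding with
bounded image. Then $j=(f,\iota):U\to W$ is an embedding over $\GG$. Its normal
bundle $\nu$ is stably trivial of rank greater than $a$, hence trivial.

Let $\alpha$ and $\beta$ be the projections of $R=U\times_\GG W$ to $U$ and
$W$, and let $\sigma$ be the section of $\alpha$ given by $j$, so that
$\beta\com\sigma=j$. Since $\beta$ is a submersion, it induces a surjection
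$\sigma^\ast\Ker(d\alpha)\to\nu$. Choose a subbundle $N$ which maps
isomorphically to $\nu$. The exponential map of a metric on the fibers of
$\alpha$ gives a map $e$, from a neighbourhood of the zero section of $N$ to $R$,
such that $\alpha\com e$ is the projection of $N$. Hence $\beta\com e$ is a map
over $\GG$. It equals $j$ on the zero section and is a local diffeomorphism
along it. It is therefore an open embedding on a smaller neighbourhood. We can
take this neighbourhood to be a bundle of open discs which is mapped into any
prescribed neighbourhood of $j(U)$, and identify it with $U\times\RR^{m-a}$
over $U$.
\end{proof}

\subsection{Compression}
A {\em compression} of a space $X$ over $\GG$ is a map $X\to X$ over $\GG$
whose image is contained in a compact set. It need not be injective or
homotopic to the identity. For example, a compression of $\GG_0$ amounts to a
continuous choice, for every object, of an arrow from that object into a fixed
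compact set. The next proof imitates the construction of Hopf manifolds. It
plays the role that Mather's mapping torus \cite{Mather} has in the theory of
finitely dominated spaces.

\begin{theo}\label{compression}
A Lie groupoid $\GG$ has a closed presentation $M$ if and only if some full
chart $U$ has a compression. If $P_U$ is connected, then $M$ can be chosen with
$P_M$ connected.
\end{theo}

\begin{proof}
The identity of a closed presentation is a compression. Conversely, let $f$ be
a compression of a full chart $U$. We may assume that $U$ is Euclidean and $f$
is smooth, and then, by Lemma \ref{embed}, that $f$ is an open embedding. These
replacements keep $P_U$ connected if it was so. Put $W=U\times\RR^2$ and
$$ g:W\to W\;,\qquad g(u,v)=\Big(f(u),\frac{v}{2\sqrt{1+|v|^2}}\Big)\;. $$
This is again a compression and an open embedding. Write $W_n=g^n(W)$. The
closure of $W_{n+1}$ is the compact set $g^n(\overline{W}_1)$, which lies in
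$W_n$. Hence $A=\bigcap_n W_n$ is compact. We have $g^{-1}(A)=A$ and
$A\subset U\times\{0\}$. Let $M$ be the quotient of $W\setminus A$ by the
equivalence relation generated by $w\sim g(w)$. As $g$ is injective, two points
are equivalent exactly when one is the image of the other under a power of $g$.

The quotient map is open. Any points $w,w'\in W\setminus A$ have neighbourhoods
$O,O'$ disjoint from some $W_k$, so $g^n(O)\cap O'$ and $g^n(O')\cap O$ are
empty for $n\geq k$. If $w$ and $w'$ are not equivalent, we can shrink the
neighbourhoods so that these sets are empty for all $n\geq 0$. If $w=w'$, we
can do so for all $n\geq 1$, because the periodic points of $g$ lie in $A$.
Thus $M$ is a Hausdorff manifold and the quotient map is a local
diffeomorphism. Every point of $W\setminus A$ has the form $g^n(w)$ with
$w\notin W_1$, and it is equivalent to the point $g(w)$ of the compact set
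$\overline{W}_1\setminus W_2$. So $M$ is compact.

The given lift of $g$ to $P_W$ and its powers descend $P_{W\setminus A}$ to a
smooth principal bundle $P_M$, which makes $M$ a chart. The space
$P_{W\setminus A}$ contains $P_U\times(\RR^2\setminus\{0\})$ as a dense subset.
Hence $M$ is full, and $P_M$ is connected if $P_U$ is.
\end{proof}

\subsection{Compact spaces over a Lie groupoid}
The compressions that come from homotopy theory are defined on
infinite-dimensional spaces. The following lemma is the first step in
transferring them to charts.

\begin{lem}\label{compact}
Every compact Hausdorff space $C$ over $\GG$ has a map over $\GG$ to a chart.
\end{lem}

\begin{proof}
Cover $C$ by open sets $O_1,\ldots,O_k$ over which $P_C$ has sections, and use
induction on $k$. A section gives a map to the chart $\GG_0$, which settles the
case $k=1$. For $k>1$ choose a continuous function $\tau:C\to[0,7]$ which is
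$0$ outside $O_k$ and $7$ outside $O_1\cup\ldots\cup O_{k-1}$. By induction,
the sets $C_0=\{\tau\leq 5\}$ and $C_1=\{\tau\geq 2\}$ have maps
$g_i:C_i\to U_i$ over $\GG$ to Euclidean charts. Let $U$ be a Euclidean chart
which retracts onto $U_0\times_\GG U_1$. We get smooth maps $f_i:U\to U_i$ and
a map $g:C_0\cap C_1\to U$, all over $\GG$, with $f_i\com g=g_i$.

Apply Lemma \ref{embed} to $f_0$ and $f_1$ with the same $m$. It identifies
$W=U\times\RR^{m-\dim U}$, over $\GG$, with an open subset of each
$W_i=U_i\times\RR^{m-\dim U_i}$, in such a way that $(u,0)$ corresponds to
$(f_i(u),\iota_i(u))$. Glue the open subsets
$$ W_0\times(-\infty,3)\,\cup\, W\times(-\infty,4)\qquad\text{and}\qquad
   W\times(3,\infty)\,\cup\, W_1\times(4,\infty) $$
of $W_0\times\RR$ and $W_1\times\RR$ along $W\times(3,4)$. The last coordinate
$t$ is continuous on the result, and the two pieces are $\{t<4\}$ and
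$\{t>3\}$. Hence the result is Hausdorff, and it is a chart. We map $c\in C$ to
the point with last coordinate $t=\tau(c)$ and first coordinate
$$
\begin{cases}
\big(g_0(c),\,\max(0,t-2)\,\iota_0(g(c))\big)\in W_0 & \text{if } t\leq 3,\\
(g(c),0)\in W & \text{if } 3\leq t\leq 4,\\
\big(g_1(c),\,\max(0,5-t)\,\iota_1(g(c))\big)\in W_1 & \text{if } t\geq 4,
\end{cases}
$$
where a term with zero coefficient is read as zero. The formulas agree, as maps
over $\GG$, at $t=3$ and $t=4$.
\end{proof}

\section{Homotopy criterion for proper Lie groupoids}

\subsection{Fibrations over the classifying space}
Let $E\GG\to B\GG$ be the infinite join construction for $\GG$
\cite{BuffetLor,Haefliger1971}. It is a numerable principal $\GG$-bundle over a
Hausdorff space. Every numerable principal $\GG$-bundle has an equivariant map
to $E\GG$, unique up to equivariant homotopy, and $\epsilon:E\GG\to\GG_0$ is a
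homotopy equivalence. The homotopy type of $B\GG$ is Morita invariant. It is
that of a CW complex, because the finite intersections of the standard
numerable cover of $B\GG$ are homotopy equivalent to manifolds in the nerve of
$\GG$.

We replace a map from a CW complex $Y$ to $B\GG$ by its mapping path fibration
$p:E\to B\GG$. The space $E$ is Hausdorff and homotopy equivalent to $Y$, and
it is a space over $\GG$ with $P_E=p^\ast E\GG$.

\begin{prop}\label{transfer}
If $p$ is surjective and $E$ has a compression, then $\GG$ has a closed
presentation.
\end{prop}

\begin{proof}
Let $C\subset E$ be a compact set which contains the image of the compression.
It suffices to find a chart $V$ and maps $C\to V\to E$ over $\GG$. Indeed, the
composition $V\to E\to C\to V$ is then a compression, and $V$ is full because
the full space $E$ maps to it. So Theorem \ref{compression} applies.

We may assume that $Y$ is a simplicial complex. Choose a homotopy equivalence
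from $B\GG$ to a simplicial complex $B$. Let $q:Y\to B$ be the resulting map
and $r:E\to Y$ the projection. By Lemma \ref{compact} there is a map $g:C\to U$
over $\GG$ to a chart. Let $c:U\to B$ classify $P_U$. The maps $c\com g$ and
$q\com r|_C$ both classify $P_C$, so they are joined by a homotopy $h$.

Shrink $U$ to a relatively compact neighbourhood of $g(C)$. Choose a finite
subcomplex $Y'\subset Y$ containing $r(C)$, and a finite subcomplex $B'\subset B$
containing $c(U)$, $q(Y')$ and the image of $h$. Embed $Y'$ and $B'$ in
Euclidean spaces, with open neighbourhoods $N_Y$ and $N_B$ which retract onto
them, and extend $q$ to $N_Y$ by the retraction. For an integer $k$, let $V$ be
the set of all
$$ (u,b_1,\ldots,b_{k-1},y)\in U\times N_B^{k-1}\times N_Y $$
such that the polygonal path through $c(u),b_1,\ldots,b_{k-1},q(y)$ lies in
$N_B$. This set is open, so it is a chart with the bundle pulled back from $U$.
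For large $k$, the formula
$$ x\mapsto\big(g(x),h_{1/k}(x),\ldots,h_{(k-1)/k}(x),r(x)\big) $$
defines a map $C\to V$ over $\GG$. The polygonal paths, retracted to $B'$, show
that the classifying map $V\to B\GG$ factors through $p$ up to homotopy. Since
$p$ is a fibration, the classifying map lifts to $E$, and a lift is a map over
$\GG$.
\end{proof}

\subsection{Restriction to the isotropy groups}
For the rest of this section, $\GG$ is proper and $|\GG|$ is compact and
connected, so $B\GG$ is path-connected. By the linearization theorem
\cite{CrainicStruchiner}, through any $x\in\GG_0$ there is a slice $S$, which
is an open ball in an orthogonal representation of $K=\GG_x$. Its image $O=S/K$
in $|\GG|$ is open, and the part of $\GG$ over $O$ is Morita equivalent to
$K\ltimes S$. We call $O$ a {\em slice neighbourhood}. For any $L\subset|\GG|$,
write $B_L$ and $E_L$ for the parts of $B\GG$ and $E$ over $L$. For a slice
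neighbourhood, $B_O$ and $S\times_K EK$ carry universal bundles for the part of
$\GG$ over $O$. They are therefore homotopy equivalent over $\GG$, and in
particular $B_O\simeq BK$.

Fix a prime $\ell$, and let $\mathrm{H}(X)$ be the even degree part of
$H^\ast(X;\FF_\ell)$. We use two results of Quillen
\cite[Theorem 7.1 and Proposition 11.2]{Quillen} on a compact Lie group $K$ and
its elementary abelian $\ell$-subgroups $A$.

(i) The kernel of $\mathrm{H}(BK)\to\lim_A\mathrm{H}(BA)$ consists of nilpotent
elements, and every element of the limit has an $\ell^n$-th power in the image
for some $n$. The limit is taken over inclusions and conjugations.

(ii) Every prime ideal of $\mathrm{H}(BK)$ is the preimage of a prime ideal of
some $\mathrm{H}(BA)$.

The following lemma extends a standard consequence of these results to
groupoids (compare \cite{BrotoKitchloo}).

\begin{lem}\label{quillen}
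There are finitely many classes $u_i\in\mathrm{H}(B\GG)$ of positive degree
such that, for any $x\in\GG_0$, every class of positive degree in
$\mathrm{H}(B\GG_x)$ has a power in the ideal generated by the restrictions of
the $u_i$.
\end{lem}

\begin{proof}
Finitely many slice neighbourhoods cover $|\GG|$, so the elementary abelian
$\ell$-subgroups $A$ of the isotropy groups have rank at most some $r$. For
$1\leq i\leq\ell^r$, let $w_i(A)\in\mathrm{H}(BA)$ be the $i$-th Chern class of
the multiple of the regular representation of $A$ of dimension $\ell^r$. These
classes are compatible with injective homomorphisms. Fix $i$. For an open set
$O\subset|\GG|$, call a homogeneous class in $\mathrm{H}(B_O)$ {\em standard}
if, for some power $n$ of $\ell$, it has degree $2in$ and restricts to
$w_i(A)^n$ for all the subgroups $A$ at objects over $O$. By (i), standard
classes exist on slice neighbourhoods.

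Suppose that $u$ and $u'$ are standard classes on neighbourhoods $O$ and $O'$
of compact sets $L$ and $L'$. Taking powers, we may assume that they have the
same degree. By (i), the difference $u-u'$ is nilpotent over any slice
neighbourhood in $O\cap O'$. If two classes vanish over two open sets
respectively, their product vanishes over the union. Hence $u-u'$ is nilpotent
over any relatively compact open subset of $O\cap O'$. Shrink $O$ and $O'$ to
relatively compact neighbourhoods of $L$ and $L'$, and raise both classes to
the power $\ell^k$ for a large $k$. They now agree on the intersection, and the
Mayer--Vietoris sequence gives a standard class on a neighbourhood of
$L\cup L'$. After finitely many steps we get a standard class $u_i$ on $B\GG$.

A prime ideal of $\mathrm{H}(BA)$ which contains all the $w_i(A)$ contains the
Chern roots, \textit{i.e.}\ the first Chern classes of all characters of $A$.
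It therefore contains all classes of positive degree. By (ii), every prime
ideal of $\mathrm{H}(B\GG_x)$ which contains the restrictions of the $u_i$
contains all classes of positive degree, and the lemma follows.
\end{proof}

Let $E_x\to B\GG_x$ be the pull-back of $p:E\to B\GG$. Recall that a space is
{\em finitely dominated} if it is a homotopy retract of a finite complex. The
total space of a fibration with finitely dominated base and fiber is finitely
dominated \cite{Lal}. The use of nilpotent Euler classes in the next proof is
as in the work of Adem and Smith \cite{AdemSmith}.

\begin{lem}\label{local}
If $Y$ is finite-dimensional and the fiber $F$ of $p$ is finitely dominated,
then $E_x$ is finitely dominated for every $x\in\GG_0$.
\end{lem}

\begin{proof}
Embed $K=\GG_x$ in $\U(n)$ and let $Z\to E_x$ be the induced principal
$\U(n)$-bundle. Up to homotopy, $Z$ fibers over $\U(n)/K$ with fiber $F$, so it
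is dominated by a finite complex, say of dimension $d$. The map $Z\to E_x$ is a
tower of oriented sphere bundles, whose Euler classes are the pull-backs of the
Chern classes $c_1,\ldots,c_n\in H^\ast(E_x;\ZZ)$. For one stage $Z''\to Z'$,
with Euler class $c_i$, and a local system $L$ on $E_x$, we have the Gysin
sequence
$$ H^{j+2i-1}(Z'';L)\to H^j(Z';L)\stackrel{c_i}{\to}H^{j+2i}(Z';L)\;. $$
Descending the tower, we conclude that $H^j(E_x;L)=0$ for $j>d$ whenever the
$c_i$ act nilpotently on the cohomology of all the stages with coefficients in
$L$.

The classes $u_i$ of Lemma \ref{quillen} become nilpotent on $E_x$, since the
map $E_x\to B\GG$ factors through $E\simeq Y$. Hence the $c_i$ are nilpotent
modulo $\ell$, and $H^j(E_x;\FF_\ell)=0$ for $j>d$ and every prime $\ell$. The
space $BK$ has a CW model with finite skeleta, so the homology of $E_x$ is
finitely generated in each degree. It follows that $H^j(E_x;\ZZ)=0$ for $j>d$.
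Thus the $c_i$ are nilpotent integrally, and $H^j(E_x;L)=0$ for $j>d$ and all
$L$.

The space $E_x$ has the homotopy type of a CW complex. By obstruction theory,
the map $E_x\to BK$ can now be deformed into a finite skeleton. Lifting this
deformation, we see that $E_x$ is dominated by its part over that skeleton,
which is finitely dominated.
\end{proof}

\subsection{The criterion}

\begin{theo}\label{main}
Let $\GG$ be a proper Lie groupoid with compact connected orbit space. The
following are equivalent.
\begin{enumerate}
\item [(i)]   The groupoid $\GG$ is Morita equivalent to a compact Lie groupoid.
\item [(ii)]  There is a map from a non-empty finite complex to $B\GG$ whose
              homotopy fiber is homotopy equivalent to a finite complex.
\item [(iii)] There is a map from a non-empty finite-dimensional CW complex to
              $B\GG$ with finitely dominated homotopy fiber.
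\item [(iv)]  There is a map from a non-empty CW complex to $B\GG$ whose
              homotopy pull-back to $B\GG_x$ has finitely dominated total
              space, for every $x\in\GG_0$.
\end{enumerate}
\end{theo}

\begin{proof}
If $\GG$ is compact, then $\trg:\GG_1\to\GG_0$ is a proper submersion, hence a
fiber bundle with closed manifolds as fibers. The map $E\GG\to B\GG$ is locally
pulled back from it, and $E\GG\simeq\GG_0$. So (i) implies (ii). It is clear
that (ii) implies (iii), and (iii) implies (iv) by Lemma \ref{local}.

Assume (iv), and let $p:E\to B\GG$ be the associated fibration, which is
surjective. By Proposition \ref{transfer} we have to find a compression of $E$.

Let $O=S/K$ be a slice neighbourhood of $x$, and write $B'=S\times_KEK$. We
claim that the identity of $E_O$ is homotopic over $\GG$ to a map which, for
every compact $L\subset O$, sends $E_L$ into a compact set. Choose maps
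$\phi:B'\to B_O$ and $\psi:B_O\to B'$ over $\GG$ and a homotopy over $\GG$ from
the identity to $\phi\com\psi$. A lift of this homotopy to $E_O$ is again over
$\GG$, because $P_E$ is pulled back from $B\GG$. It deforms the identity of
$E_O$ to a map which factors, over $\GG$, through $\phi^\ast E$.

The zero section $BK\subset B'$ is a deformation retract. Hence $\phi^\ast E$
is fiber homotopy equivalent over $B'$, and so homotopy equivalent over $\GG$,
to the pull-back of $E_x$ along $B'\to BK$. This pull-back is
$S\times_K\tilde E_x$, where $\tilde E_x\to E_x$ is the principal $K$-bundle
induced from $EK$. It is therefore enough to prove the claim for
$S\times_K\tilde E_x$. As $E_x$ is finitely dominated, its identity is
homotopic to a map into a compact set. Lift this homotopy equivariantly to
$\tilde E_x$ and multiply it by the identity of $S$. The resulting homotopy of
$S\times_K\tilde E_x$ is over $\GG$, since it is equivariant and preserves the
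coordinate in $S$. The group $K$ is compact, so its final map has the required
property.

Now choose slice neighbourhoods $O_1,\ldots,O_k$ and compact sets
$L_i\subset O_i$ which cover $|\GG|$. Let $h^i$ be the homotopy of $E_{O_i}$
given by the claim, and let $\lambda_i:|\GG|\to I$ be continuous, equal to $1$
on $L_i$ and supported in $O_i$. Define $f_i:E\to E$ over $\GG$ to be
$h^i_{\lambda_i(y)}$ over $y\in O_i$ and the identity elsewhere. Then
$f_i(E_{L_i})$ lies in a compact set $C_i$. All the $f_j$ preserve the
projection to $|\GG|$, so $f=f_k\com\cdots\com f_1$ sends $E_{L_i}$ into the
compact set $f_k\com\cdots\com f_{i+1}(C_i)$. Thus $f$ is a compression.
\end{proof}

\begin{cor}
Let $\GG$ and $\HH$ be proper Lie groupoids with compact connected orbit
spaces. Suppose that there is a map $B\GG\to B\HH$ with finitely dominated
homotopy fiber, for example a homotopy equivalence. Then $\GG$ is Morita
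equivalent to a compact Lie groupoid if and only if $\HH$ is.
\end{cor}

\begin{proof}
A map to $B\GG$ as in (ii), composed with the given map, satisfies (iii) for
$\HH$. The homotopy pull-back to $B\GG$ of a map to $B\HH$ as in (ii) has
finitely dominated fiber and total space. A finitely dominated space is
homotopy equivalent to a finite-dimensional complex, so (iii) holds for $\GG$.
\end{proof}

\Rem
The map in the corollary need not come from a Morita morphism, and no relation
between the isotropy groups of $\GG$ and $\HH$ is assumed.

\section{Obstructions to closed presentations}

\subsection{Homotopy groups with a toral basegroup}
Let $K$ be a torus and $\rho:K\to\GG_a$ a homomorphism. An element of the group
$\pi_2^K(\GG,a,\rho)$ of \cite{JelencMrcun} is represented by a principal
$\GG$-bundle over $S^2$ with a commuting fiberwise $K$-action, given by $\rho$
at the basepoint. Put $F=\trg^{-1}(a)$, with $K$ acting from the left through
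$\rho$. For $\lambda\in\pi_1(K)$ let $Q_\lambda\to S^2$ be the principal
$K$-bundle with clutching class $\lambda$. As $K$ is commutative, it still acts
on $P_\lambda=Q_\lambda\times_KF$, and we get a class
$[P_\lambda]\in\pi_2^K(\GG,a,\rho)$ which is natural under Morita equivalences.

\begin{prop}\label{torus}
If $\GG$ is Morita equivalent to a compact Lie groupoid and $\rho$ is
injective, then $[P_\lambda]\neq 0$ for every $\lambda\neq 0$.
\end{prop}

\begin{proof}
We may assume that $\GG$ is compact. Then $F$ is a closed manifold with a free
$K$-action. Choose $u\in H^2(BK;\QQ)$ whose value $m$ on $\lambda$ is not zero,
let $\eta$ be its image in $H^2(F/K;\QQ)$, and let $k\geq 1$ be minimal with
$\eta^k=0$. We have $P_\lambda/K=S^2\times F/K$, and the image of $u$ in the
cohomology of this space is $\eta\pm m\omega$, where $\omega$ generates
$H^2(S^2;\ZZ)$. So the image of $u^k$ in $H_K^\ast(P_\lambda;\QQ)$ is
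$\pm km\,\omega\eta^{k-1}\neq 0$.

If $[P_\lambda]=0$, then $P_\lambda$ extends, with its $K$-action, to a
principal $\GG$-bundle $P'$ over the disc $D^3$. Since $P'\to D^3$ is a fiber
bundle, the equivariant inclusion $F\to P'$ is a homotopy equivalence. Hence
$H^\ast_K(P';\QQ)=H^\ast(F/K;\QQ)$. Thus $u^k$ vanishes on $P'$, and therefore
on $P_\lambda$, which is a contradiction.
\end{proof}

\subsection{Proper regular Lie groupoids}
Let $\GG$ be a proper regular Lie groupoid with compact connected orbit space.
The identity components of its isotropy groups form a locally trivial bundle of
Lie groups, with fiber $K$ say, and the quotient $\EE$ of $\GG$ by this bundle
is a proper foliation groupoid \cite{Moerdijk}. We have a homotopy fibration
$$ BK\to B\GG\to B\EE\;. $$
By a {\em lattice} we mean a local system of finitely generated free abelian
groups, and we write $L_\QQ=L\otimes\QQ$. Let $\Lambda$ be the lattice on
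$B\EE$ with fiber $H_2(BK;\ZZ)=\pi_1(K)$ modulo torsion. The tautological class
$\xi\in H^2(BK;\Lambda)$ is invariant under the monodromy. Its transgression
$$ \delta(\GG)=d_3\xi\in H^3(B\EE;\Lambda_\QQ) $$
is the {\em rational Dixmier--Douady class} of $\GG$.

\begin{theo}\label{regular}
Let $\GG$ be a proper regular Lie groupoid with compact connected orbit space.
Then $\GG$ is Morita equivalent to a compact Lie groupoid if and only if there
are lattices $V$ and $W$ on $B\EE$, a monomorphism $j:\Lambda\to V$, and
classes $a\in H^1(B\EE;W_\QQ)$ and $b\in H^2(B\EE;\Hom(W,V)_\QQ)$ such that
$$ j_\ast\delta(\GG)=b\cup a\;. $$
\end{theo}

\begin{proof}
Write $\delta=\delta(\GG)$. Suppose first that $\GG$ is compact. Then so is
$\EE$, and the composition $\GG_0\to B\GG\to B\EE$ has a closed manifold $N$ as
homotopy fiber. Consider its Leray spectral sequence with coefficients in the
algebra $\Sym(\Lambda_\QQ)$. By naturality, the image
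$\eta\in H^2(N;\QQ)\otimes\Lambda$ of $\xi$ survives to the third page, and
$d_3\eta$ is the class of $\delta$. Let $k\geq 1$ be minimal with $\eta^k=0$.
Let $V$ and $W$ be the local systems
$$ H^{2k-2}(N;\ZZ)\otimes\Sym^k\Lambda\qquad\text{and}\qquad
   H^{2k-1}(N;\ZZ)\otimes\Sym^k\Lambda $$
modulo torsion, and put $j(\lambda)=\eta^{k-1}\lambda$. This map is injective,
because $\eta^{k-1}\neq 0$ and $H^\ast(N;\QQ)\otimes\Sym(\Lambda_\QQ)$ is free
over the domain $\Sym(\Lambda_\QQ)$. On the third page we have
$$ 0=d_3(\eta^k)=k\,\eta^{k-1}\delta\;. $$
Hence $j_\ast\delta=d_2a$ for some $a\in H^1(B\EE;W_\QQ)$. The differential
$d_2$ between two adjacent rows is the cup product with a class of degree two,
namely the extension class of the corresponding two-term truncation of the
derived direct image of $\QQ$. Tensoring this class with the identity of
$\Sym^k\Lambda$ gives $b$.

For the converse we need some remarks on a proper Lie groupoid $\HH$ with
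compact orbit space. If $\HH$ acts on $Q$ along a proper surjective submersion
$Q\to\HH_0$, then $\HH\ltimes Q$ is proper with compact orbit space, and a
closed presentation of $\HH\ltimes Q$ gives one of $\HH$. Let $L$ be a lattice
on $B\HH$ and $T_L=(L\otimes\RR)/L$ the associated bundle of tori. The
differentiable cohomology of $\HH$ with coefficients in $L\otimes\RR$ vanishes
in positive degrees \cite[Proposition 1]{Crainic}. By the exponential sequence,
every $c\in H^2(B\HH;L)$ is therefore the Chern class of an equivariant
principal $T_L$-bundle $Q_c\to\HH_0$, and $c$ vanishes on $B(\HH\ltimes Q_c)$.
Finally, every class with coefficients in $L_\QQ$ has a non-zero multiple which
comes from $L$. This follows from the Leray spectral sequence over the compact
space $|\HH|$, since the spaces $B\HH_x$ have finite type.

Now suppose that $j_\ast\delta=b\cup a$. Apply these remarks to $\EE$ and a
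multiple of $b$, and replace $\EE$ and $\GG$ by their translation groupoids on
the resulting torus bundle. The class $\delta$ is replaced by its pull-back, so
we may assume that $j_\ast\delta=0$. Then $\delta$ is the coboundary of a class
in $H^2(B\EE;(V/j\Lambda)_\QQ)$. A second torus bundle kills this class, so we
may assume that $\delta=0$.

In this case some $m\xi$ with $m\neq 0$ extends to a class
$c\in H^2(B\GG;\Lambda)$. The group $K$ acts on a fiber of $Q_c$ by
translations, through the homomorphism $K\to T_\Lambda$ with Chern class
$m\xi$. Its kernel has Lie algebra $[\mathfrak{k},\mathfrak{k}]$. Let $Q'$ be
the orthonormal frame bundle of the bundle of isotropy Lie algebras of $\GG$,
for an invariant metric. The stabilizer of a frame has the center of
$\mathfrak{k}$ as its Lie algebra. So $\GG\ltimes(Q_c\times_{\GG_0}Q')$ has
finite isotropy groups, and it represents a compact orbifold. By
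\cite[Corollary 1.3]{Pardon}, a compact smooth orbifold is the quotient of a
closed manifold by a smooth action of a unitary group. This gives a closed
presentation.
\end{proof}

\begin{cor}\label{finite}
Suppose in addition that $H^1(\pi_1(\GG);L_\QQ)=0$ for every lattice $L$, as is
the case when $\pi_1(\GG)$ is finite. Then $\GG$ is Morita equivalent to a
compact Lie groupoid if and only if $\delta(\GG)=0$.
\end{cor}

\begin{proof}
We have $\pi_1(\GG)=\pi_1(\EE)$. In Theorem \ref{regular}, the assumption forces
$a=0$, and it implies that $j$ splits over $\QQ$.
\end{proof}

\begin{ex}\rm
Let $\GG$ represent a circle gerbe with non-zero class $\delta\in H^3(N;\ZZ)$
over a closed connected oriented $3$-manifold $N$. Its monodromy map in the
sense of \cite{JelencMrcun} is trivial. It is not a global quotient, since a
representation of rank $r$ and weight $w\neq 0$ would give $rw\delta=0$. If
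$\pi_1(N)$ is finite, then $\GG$ is not even Morita equivalent to a compact Lie
groupoid, by Corollary \ref{finite}. If $\pi_1(N)$ is infinite, then $N$ has a
finite cover with positive first Betti number, by geometrization and the work
of Agol \cite{Agol}. On this cover $\delta$ is rationally a cup product, by
Poincar\'{e} duality. So the pull-back of $\GG$, and hence $\GG$ itself, has a
closed presentation.
\end{ex}

\subsection{Holonomy groups of Lie foliations}
Let $G$ be a connected and simply connected Lie group, $K$ a maximal compact
subgroup and $\Gamma$ a countable subgroup of $G$. Recall that $\Gamma$ is the
{\em holonomy group} of a Lie $G$-foliation of a closed manifold $M$ if there
are a connected principal $\Gamma$-covering $\hat M\to M$ and an equivariant
submersion $\hat M\to G$ (see \cite{Ghys}). This submersion is a fiber bundle.
In other words, $M$ is a closed presentation of the \'{e}tale groupoid
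$\Gamma\ltimes G$ with $P_M$ connected.

The space $G/K$ is $K$-equivariantly diffeomorphic to a vector space with a
linear action \cite[Chapter XV]{Hochschild}. We give it a $G$-invariant
Riemannian metric. If $Z$ is a principal $\Gamma$-covering of a finite complex,
then there is an equivariant map $h:Z\to G/K$, and any two such maps are at a
bounded distance from each other.

\begin{theo}\label{lie}
The group $\Gamma$ is the holonomy group of a Lie $G$-foliation of a closed
manifold if and only if there are a connected principal $\Gamma$-covering $Z$
of a finite simplicial complex and a continuous $\Gamma$-equivariant map
$\varphi:G\times Z\to Z$ such that the distance from $h(\varphi(g,z))$ to $gK$
is bounded.
\end{theo}

\begin{proof}
Given the foliation, take $Z=\hat M$ and let $h$ be the composition
$\hat M\to G\to G/K$. A metric on $M$ gives an invariant Ehresmann connection
for $h$. Since $M$ is compact, the horizontal lifting of vectors has bounded
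norm, so the connection is complete. The linear structure of $G/K$ gives a path
$t\mapsto g\big((1-t)\,g^{-1}y\big)$ from any $y\in G/K$ to $gK$, equivariantly
in $(g,y)$. Let $\varphi(g,z)$ be the endpoint of the horizontal lift, starting
at $z$, of this path for $y=h(z)$. Then $h(\varphi(g,z))=gK$.

Conversely, embed the finite complex in a Euclidean space, and extend $Z$ to a
covering $Z'$ of an open neighbourhood which deformation retracts onto the
complex. Let $r:Z'\to Z$ be the lifted retraction. The manifold
$U=\Gamma\backslash(G\times Z')$ is a full chart of $\Gamma\ltimes G$, and
$P_U=G\times Z'$ is connected. Consider the map of $U$ given by
$(g,z)\mapsto(g,\varphi(g,r(z)))$. Every point of its image has a
representative $(g,z')$ with $z'$ in a fixed compact subset of $Z$. Then $gK$
lies in a bounded set, so $g$ lies in a fixed compact set. Hence this map is a
compression, and we apply Theorem \ref{compression}.
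\end{proof}

A dense subgroup $\Gamma\subset G$ defines a pseudogroup of left translations,
which are isometries of a left invariant metric. This pseudogroup is {\em
compactly generated} in the sense of Haefliger \cite{Haefliger2002} if there are
a non-empty relatively compact open set $O\subset G$ and a finite symmetric set
$S\subset\Gamma$ with the following property: whenever $g\in O$, $\gamma\in\Gamma$
and $\gamma g\in O$, we can write $\gamma=s_k\cdots s_1$ with $s_i\in S$ and
$s_i\cdots s_1g\in O$ for all $i$. The obstruction used below is a form of
Haefliger's lower bound on the cohomological dimension of a holonomy group
\cite{Haefliger1984}. Our point is that compact generation does not imply this
bound.

\begin{theo}\label{haefliger}
The group $G=\RR^3\times\SU(2)\times\SU(2)$ has a finitely presented dense
subgroup $\Gamma$ whose pseudogroup is compactly generated, but is not
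equivalent to the holonomy pseudogroup of any foliation of a closed manifold.
\end{theo}

\begin{proof}
Let $\Phi$ be the free group on $a_1,\ldots,a_4$ and $\chi:\Phi\to\ZZ^4$ its
abelianization. Let $\pi:\RR^4\to\RR^3$ be the orthogonal projection along a
vector with rationally independent coordinates, so that $\pi(\ZZ^4)$ is dense.
Choose an injective homomorphism $\rho:\Phi\to\SU(2)$, and embed
$\Gamma=\Phi\times\Phi$ in $G$ by
$$ (u,v)\mapsto\big(\pi(\theta(u,v)),\rho(u),\rho(v)\big)\;,\qquad
   \theta(u,v)=\chi(u)-\chi(v)\;. $$
Proper closed subgroups of $\SU(2)$ are virtually abelian, so
$\rho([\Phi,\Phi])$ is dense in $\SU(2)$. It follows that $\Gamma$ is dense in
$G$.

The kernel $N$ of $\theta$ is generated by the finitely many elements
$(a_i,a_i)$ and $([a_i,a_j],1)$. Indeed, the subgroup which they generate
contains the diagonal, hence by conjugation all of $[\Phi,\Phi]\times 1$. Let
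$D\subset\RR^3$ be an open ball of radius $2$ and
$O=D\times\SU(2)\times\SU(2)$. Let $S$ be a finite symmetric set which contains
these generators of $N$ and a preimage under $\theta$ of each vector of $\ZZ^4$
of length at most $3$. Suppose that $g$ and $\gamma g$ lie in $O$, and let $x$
be the component of $g$ in $\RR^3$. The points $0$ and $\theta(\gamma)$ lie in
the open cylinder $\pi^{-1}(D-x)$ of radius $2$. Every point of its axis is at
distance at most $1$ from a point of $\ZZ^4$. So $0$ and $\theta(\gamma)$ are
joined by a sequence of points of $\ZZ^4$ in the cylinder, with steps of length
at most $3$. Lifting the steps to $S$, we get $\gamma=ns_k\cdots s_1$ with
$n\in N$ and all $s_i\cdots s_1g\in O$. Since $N$ preserves $O$, the
pseudogroup is compactly generated.

The groupoid of germs of this pseudogroup is $\Gamma\ltimes G$. A foliation of
a closed manifold $M$ with equivalent holonomy pseudogroup makes $M$ a closed
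presentation for which $\epsilon:P_M\to G$ has connected fibers. Then $P_M$ is
connected, and we get $Z$ and $\varphi$ as in Theorem \ref{lie}, with
$G/K=\RR^3$. Let $T$ be the Cayley tree of $\Phi$. As $T\times T$ is
contractible, there is an equivariant map $Z\to T\times T$. The map
$\pi\com\theta$ extends to an equivariant map $T\times T\to\RR^3$ which is
affine on each square. We may take $h$ to be the composition of these two maps,
so that its image has measure zero. On the other hand, for fixed $z\in Z$ the
map
$$ \RR^3\to\RR^3\;,\qquad x\mapsto h\big(\varphi((x,1,1),z)\big) $$
is at a bounded distance from the identity. It is therefore proper of degree
one, hence surjective, and this is a contradiction.
\end{proof}

\end{document}
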